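\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\gbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\F{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{A Short Proof of Manickam--Mikl\'os--Singhi Bounds\\ for Sets and Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give real weights with sum zero to the $1$-dimensional subspaces of $\F_q^n$. Chowdhury, Sarkis, and Shahriari proved that for $n\ge 3k$ at least $\gbin{n-1}{k-1}_q$ subspaces of dimension $k$ have nonnegative weight, with equality only for a star. They proved the corresponding statement for $k$-element subsets of an $n$-element set when $n\ge 8k^2$.

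We derive both theorems from one double count and one partition argument, without eigenvalues or higher moments. The same proof works for sets when $n\ge 3k^2$, and for vector spaces when $n\ge 2k+1$ and $q\ge3$, or $n\ge 2k+3$ and $q=2$.
\end{abstract}

\section{Introduction}

The following conjecture of Manickam, Mikl\'os, and Singhi \cite{mm,ms} dates from 1988.

\begin{conjecture}\label{conj:sets}
If $n\ge 4k$, then among $n$ real numbers with nonnegative sum there are at least $\binom{n-1}{k-1}$ ways to choose $k$ whose sum is nonnegative.
\end{conjecture}

The numbers $n-1,-1,\dots,-1$ show that the bound cannot be raised. Their nonnegative $k$-element subsets are those containing the first number. Such a family is called a \emph{star}, and it is also the extremal family in the Erd\H{o}s--Ko--Rado theorem \cite{ekr}.

Alon, Huang, and Sudakov \cite{ahs} proved Conjecture~\ref{conj:sets} for $n\ge\min\{33k^2,2k^3\}$, and Frankl \cite{frankl} gave a short proof for $n\ge 3k^3/2$. Chowdhury, Sarkis, and Shahriari \cite{css} reached $n\ge 8k^2$, and Pokrovskiy \cite{pok} reached $n\ge10^{46}k$. Recent preprints of Fan and Chen \cite{fc}, Iarovikova, Kupavskii, and Tian \cite{ikt}, and Wen and Lv \cite{wl} prove the whole conjecture. All three combine spectral estimates in the Johnson scheme with estimates of second or fourth moments.

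The question has a counterpart in an $n$-dimensional vector space $V$ over $\F_q$. A \emph{weighting} of $V$ is a real function $f$ on its $1$-dimensional subspaces whose values sum to zero. The \emph{weight} $f(S)$ of a subspace $S$ is the sum of $f$ over the $1$-dimensional subspaces of $S$. Here a \emph{star} consists of all $k$-dimensional subspaces through one $1$-dimensional subspace, and its size is
\begin{equation}\label{eq:gauss}
\gbin{n-1}{k-1}_q=\prod_{i=1}^{k-1}\frac{q^{n-k+i}-1}{q^i-1}.
\end{equation}

\begin{conjecture}[Manickam--Singhi, \cite{ms}]\label{conj:vec}
If $n\ge4k$, then every weighting of $V$ gives nonnegative weight to at least $\gbin{n-1}{k-1}_q$ subspaces of dimension $k$.
\end{conjecture}

Manickam and Singhi \cite{ms} established this bound when $k$ divides $n$. Conjecture~\ref{conj:vec} was proved by Huang and Sudakov \cite{hs}, and in the larger range $n\ge 3k$ by Chowdhury, Sarkis, and Shahriari \cite{css}. It is suggested in \cite{css} that $n\ge2k$ may be enough, and Ihringer \cite{ihr} confirmed this when $q$ is large in terms of $k$.

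We give a short, self-contained proof of the two theorems below. They contain the two main results of \cite{css}, including the cases of equality.

\begin{theorem}\label{thm:vec}
Let $f$ be a weighting of an $n$-dimensional vector space over $\F_q$, and let $k\ge1$. Suppose that one of the following holds:
\begin{itemize}
\item[\textup{(i)}] $n\ge 3k$;
\item[\textup{(ii)}] $n\ge 2k+1$ and $q\ge3$;
\item[\textup{(iii)}] $n\ge 2k+3$ and $q=2$.
\end{itemize}
Then at least $\gbin{n-1}{k-1}_q$ subspaces of dimension $k$ have nonnegative weight. If there are exactly this many, they form a star.
\end{theorem}

\begin{theorem}\label{thm:sets}
Let $x_1\ge\dots\ge x_n$ be real numbers with sum zero, and let $k\ge1$. If $n\ge3k^2$, then at least $\binom{n-1}{k-1}$ of the $k$-element sets $S\subset\{1,\dots,n\}$ satisfy $\sum_{i\in S}x_i\ge0$. If there are exactly this many, they are the sets containing $1$.
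\end{theorem}

Parts (ii) and (iii) of Theorem~\ref{thm:vec} appear to be new for small $q$. Together with the case $n=2k$ from \cite{ms}, they give the lower bound for all $n\ge2k$ except when $q=2$ and $n\in\{2k+1,2k+2\}$. The statement of Theorem~\ref{thm:sets} follows from \cite{fc} or \cite{wl}, so there our contribution is only the shorter proof.

We keep the outline used in \cite{ahs,css}: most members of a suitable star are nonnegative, and a single negative member forces many nonnegative sets or subspaces outside that star. The first step is the hard one. In \cite{css} it takes a sequence of eigenvalue estimates for Bose--Mesner matrices, and we replace all of these by Lemma~\ref{lem:count}. For sets, the double count in that lemma is a weak form of a first-moment inequality that is one ingredient of \cite[Lemma~10]{ikt} and \cite[Section~3]{fc}. What we add is a version for subspaces, and the observation that the trivial upper bound on the weight of a set or subspace is then enough to finish. The second step is a known partition argument, which we shorten for vector spaces.

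\section{Points and Blocks}

We fix notation that covers both settings. A \emph{$j$-flat} is a $j$-dimensional subspace of $V$ or a $j$-element subset of $\{1,\dots,n\}$. A \emph{point} is a $1$-flat, and a \emph{block} is a $k$-flat. For sets we put $q=1$ and $f(S)=\sum_{i\in S}x_i$. A flat is called positive, negative, or nonnegative according to its weight.

Write $[a]=1+q+\dots+q^{a-1}$, with $[0]=0$. Let $d$ be the number of blocks through a point, so $d$ is $\gbin{n-1}{k-1}_q$ or $\binom{n-1}{k-1}$. Let $p$ be a point of largest weight, taking $p=1$ for sets, and put $M=f(p)$.

When $k=1$, the star on $p$ consists of the single nonnegative block $p$, and both theorems follow. From now on $k\ge2$ and $n\ge 2k$. We use two standard facts.
\begin{itemize}
\item[(A)] A $(k-1)$-flat lies in $[n-k+1]$ blocks, and each point outside it lies in exactly one of them.
\item[(B)] A block contains $[k]$ points and $[k]$ flats of size or dimension $k-1$. Of these $(k-1)$-flats, $[k-1]$ contain a given point of the block, and $[k-2]$ contain two given points of the block.
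\end{itemize}

\section{Bounds from Double Counting}

The main result of this section is Lemma~\ref{lem:count}, which shows that if nonnegative blocks are scarce, then few blocks through $p$ are negative. Lemma~\ref{lem:reduce} restates it in the form we apply.

Let $\cP$ be the family of all nonnegative blocks, let $\cN$ be the family of negative blocks through $p$, and put
\[
\varepsilon=\frac{[k]^2}{q^{k-1}[n-k]}.
\]

\begin{lemma}\label{lem:count}
If $\cN$ is nonempty, then $|\cN|<\varepsilon|\cP|$.
\end{lemma}

\begin{proof}
The weights sum to zero and are not all zero, so $M>0$. Write $t^-=\max\{-t,0\}$. Below, $R$ ranges over $(k-1)$-flats and $S$ over blocks.

Let $T\in\cN$. By (B), every point of $T$ other than $p$ lies in exactly $[k-1]-[k-2]=q^{k-2}$ of the flats $R\subset T$ that avoid $p$. The weights of these flats therefore sum to $q^{k-2}(f(T)-M)<-q^{k-2}M$. By (A), each such $R$ determines $T$. Hence
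\begin{equation}\label{eq:one}
q^{k-2}M\,|\cN|<\sum_R f(R)^-.
\end{equation}

The points outside any $R$ have total weight $-f(R)$, so (A) gives
\[
\sum_{S\supset R}f(S)=[n-k+1]f(R)-f(R)=q[n-k]f(R).
\]
Thus $q[n-k]f(R)^-\le\sum_{S\supset R}f(S)^-$. Summing over $R$ and using (B),
\begin{equation}\label{eq:two}
q[n-k]\sum_R f(R)^-\le[k]\sum_S f(S)^-.
\end{equation}

Finally, every point lies in $d$ blocks, so the weights of all blocks sum to zero. No block weighs more than $[k]M$, and so
\begin{equation}\label{eq:three}
\sum_S f(S)^-=\sum_{S\in\cP}f(S)\le[k]M\,|\cP|.
\end{equation}
Combining \eqref{eq:one}, \eqref{eq:two}, and \eqref{eq:three} gives $q^{k-1}[n-k]M|\cN|<[k]^2M|\cP|$.
\end{proof}

It is therefore enough to find $\varepsilon d$ nonnegative blocks outside the star on $p$.

\begin{lemma}\label{lem:reduce}
If $\cN$ is nonempty and at least $\varepsilon d$ nonnegative blocks avoid $p$, then $|\cP|>d$.
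\end{lemma}

\begin{proof}
Suppose that $|\cP|\le d$. Then $|\cN|<\varepsilon d$ by Lemma~\ref{lem:count}. Counting the nonnegative blocks through $p$ and those avoiding $p$ gives $|\cP|\ge(d-|\cN|)+\varepsilon d>d$, a contradiction.
\end{proof}

\section{Bounds from Partitions}

Lemma~\ref{lem:vec} and its set analogue, Lemma~\ref{lem:set}, show that a negative block shares no point with many positive blocks. Both rest on the partition argument of Manickam and Singhi \cite{ms}.

The first is a variant of \cite[Lemma~4.5]{css}. The partition in its proof is Beutelspacher's \cite{beu}, written in coordinates. We need it only once, because we work outside a subspace of codimension $k$.

\begin{lemma}\label{lem:vec}
If $T$ is a negative $k$-dimensional subspace of $V$, then at least $q^{(k-1)(n-k)}$ positive $k$-dimensional subspaces meet $T$ trivially.
\end{lemma}

\begin{proof}
Choose an $(n-k)$-dimensional subspace $U\supseteq T$ uniformly at random. Each point outside $T$ lies in $U$ with the same probability $\theta<1$, so the expected weight of $U$ is $(1-\theta)f(T)<0$. Fix a choice with $f(U)<0$.

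Let $K$ be the field of order $q^{n-k}$. Since $k\le n-k$, it has a $k$-dimensional $\F_q$-subspace $E$. Identify $V$ with $E\times K$ in such a way that $U=\{0\}\times K$. The graphs of the $q^{k(n-k)}$ linear maps $E\to K$ over $\F_q$ are distinct blocks that meet $U$, and hence $T$, trivially.

Among these maps, the multiplications $x\mapsto ax$ with $a\in K$ form an additive subgroup of order $q^{n-k}$, which has $q^{(k-1)(n-k)}$ cosets. Consider the coset consisting of the maps $x\mapsto L(x)+ax$. A vector $(x,y)$ with $x\ne0$ lies on exactly one of their graphs, namely the one with $a=(y-L(x))/x$. These graphs therefore partition the points outside $U$, and their weights sum to $-f(U)>0$. So every coset supplies a positive block.
\end{proof}

The set analogue is well known; see \cite[Lemma~4.6]{css} and the references given there. We include the proof.

\begin{lemma}\label{lem:set}
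If $T$ is a negative $k$-element set, then at least $\binom{n-2k}{k-1}$ positive $k$-element sets are disjoint from $T$.
\end{lemma}

\begin{proof}
Let $m=\lfloor (n-k)/k\rfloor$, so that $mk\ge n-2k+1$. The points outside $T$ have positive average weight, and hence so do the $mk$ heaviest of them. Every partition of these $mk$ points into $m$ blocks thus contains a positive block. Each $k$-element subset of them occurs in equally many partitions, so at least
\[
\frac1m\binom{mk}{k}=\binom{mk-1}{k-1}\ge\binom{n-2k}{k-1}
\]
of these subsets are positive.
\end{proof}

\section{Proof of Theorem~\ref{thm:vec}}

If $\cN$ is empty, then $\cP$ contains the star on $p$, and both assertions hold. Otherwise we show that $|\cP|>d$. Applied to a member of $\cN$, Lemma~\ref{lem:vec} yields $q^{(k-1)(n-k)}$ positive blocks that avoid $p$. By Lemma~\ref{lem:reduce}, it remains to check that this number is at least $\varepsilon d$.

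Put $\pi=\prod_{i=1}^{k-1}(1-q^{-i})$. By \eqref{eq:gauss} and the definition of $\varepsilon$,
\[
d<\frac{q^{(k-1)(n-k)}}{\pi}
\qquad\text{and}\qquad
\varepsilon=\frac{[k]}{q^{k-1}}\cdot\frac{q^k-1}{q^{n-k}-1}<\frac{q}{q-1}\cdot q^{2k-n}.
\]
So it suffices that
\[
(q-1)\,q^{n-2k-1}\,\pi\ge1.
\]
In case (i), we have $q^{n-2k-1}\ge2^{k-1}$, and each of the $k-1$ factors of $\pi$ is at least $\frac12$. In case (ii), we have $q-1\ge2$ and $\pi\ge1-\sum_{i\ge1}3^{-i}=\frac12$. In case (iii), we have $q^{n-2k-1}\ge4$ and $\pi\ge\frac12\bigl(1-\sum_{i\ge2}2^{-i}\bigr)=\frac14$. The inequality holds in each case. \qed

\section{Proof of Theorem~\ref{thm:sets}}

As before, we may assume that $\cN$ is nonempty. Now $\varepsilon=k^2/(n-k)$, and by Lemmas~\ref{lem:reduce} and~\ref{lem:set} it remains to check that $\binom{n-2k}{k-1}\ge\varepsilon d$.

A random $(k-1)$-element subset of an $(n-1)$-element set misses $2k-1$ given elements with probability $\binom{n-2k}{k-1}/d$. By the union bound and $n\ge3k^2$, this probability is at least
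\[
1-\frac{(2k-1)(k-1)}{n-1}\ \ge\ \frac{n-k-(2k-1)(k-1)}{n-k}\ \ge\ \frac{k^2}{n-k},
\]
as required. \qed

\end{document}
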